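\documentclass[a4paper,12pt]{amsart}
\usepackage{amssymb}
\numberwithin{equation}{section}

\newcommand{\CC}{\mathbb C}
\newcommand{\PP}{\mathbb P}
\newcommand{\AF}{\mathbb A}
\newcommand{\SL}{{\rm SL}_2}
\newcommand{\PGL}{{\rm PGL}_2}
\newcommand{\Hom}{{\rm Hom}}
\newcommand{\cC}{\mathcal C}
\newcommand{\cQ}{\mathcal Q}
\newcommand{\fS}{\mathfrak S}
\newcommand{\la}{\langle}
\newcommand{\ra}{\rangle}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\begin{document}
\title[Moduli of curves on a quadric]{Covariants of double binary forms and\\ moduli of curves on a quadric}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We show that the moduli space of curves of bidegree $(a,b)$ on $\PP^1\times\PP^1$ is rational for all $a$ and $b$. For $a=b$ this holds whether or not the two rulings may be interchanged. In particular, every irreducible representation of $\SL\times\SL$ has a rational field of invariants.
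\end{abstract}

\maketitle

\section{Introduction}
In \cite{K1,K2,BK} Katsylo and Bogomolov proved that the moduli space of binary forms of any given degree is rational. This paper deals with the same question for forms in two pairs of variables. We work over $\CC$. Let $V_a$ be the representation of $\SL$ on binary forms of degree $a$ and put
$$
V_{a,b}=V_a\otimes V_b\, .
$$
The space $\PP V_{a,b}$ of lines in $V_{a,b}$ is the linear system of curves of bidegree $(a,b)$ on the quadric $\PP^1\times\PP^1$, and $G=\PGL\times\PGL$ acts on it. The full automorphism group of the quadric is
$$
\hat G=G\rtimes\la\sigma\ra\, ,
$$
where $\sigma$ interchanges the factors. It acts on $\PP V_{a,a}$.

The problem is whether the quotients
$$
\PP V_{a,b}/G\qquad\text{and}\qquad \PP V_{a,a}/\hat G
$$
are rational. For $a\geq 3$ the second one is birational to the moduli space of complete intersections of type $(2,a)$ in $\PP^3$. For $a=3$ this is $\mathcal M_4$, which is rational by Shepherd-Barron \cite{SB1}. The most general result on the first quotient is due to Ma \cite{Ma1}, who proved that it is rational if $ab$ is even and $a\neq b$. The table lists the earlier results for $a<b$.

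\medskip
\begin{center}
\begin{footnotesize}
\begin{tabular}{|l|l|}
\hline
$a=0$, and by apolarity $a=1$ & Katsylo \cite{K1,K2}, Bogomolov--Katsylo \cite{BK}\\ \hline
$a=3$ and $b$ even & Shepherd-Barron \cite{SB1}\\ \hline
$ab$ even & Ma \cite{Ma1}\\ \hline
$a=3$ and $b$ odd & Ma \cite{Ma2}\\ \hline
\end{tabular}
\end{footnotesize}
\end{center}
\medskip

\noindent
These results do not cover the odd pairs $5\leq a<b$, nor the diagonal $a=b\geq 4$ for either group. Here we treat all remaining cases. Both quotients turn out to be rational in every bidegree.

Ma's proofs use the double bundle method of \cite{BK}, which we need only for $a=b=3$. Off the diagonal we pass to a Grassmannian. On the diagonal a quadratic covariant reduces the problem to the action of a finite group on an intersection of six quadrics, and we project from a linear space on these quadrics. This approach goes back to Katsylo's treatment of binary forms \cite{K2} and to Shepherd-Barron's method of covariants \cite{SB2}; see \cite{Boe,Dol} for surveys. The work lies in finding the linear space. In bidegree $(5,5)$ we use a linear space that varies with the form.

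\section{Binary forms and the octahedral group}
We fix the basis $m_i=x^{a-i}y^i$ $(0\leq i\leq a)$ of $V_a$. The standard basis of $\mathfrak{sl}_2\cong V_2$ acts by
$$
Em_i=i\,m_{i-1},\qquad Fm_i=(a-i)\,m_{i+1},\qquad Hm_i=(a-2i)\,m_i\, .
$$
These operators are skew-adjoint for the invariant bilinear form
$$
\la m_i,m_j\ra=(-1)^i\binom{a}{i}^{-1}\delta_{i+j,a}\, ,
$$
which is symmetric for $a$ even and alternating for $a$ odd. The induced form on $V_{a,a}$ is symmetric in both cases.

We identify $\PGL$ with ${\rm SO}_3$ by means of the orthonormal basis
$$
J_1=H,\qquad J_2=E+F,\qquad J_3=\sqrt{-1}\,(E-F)
$$
of $\mathfrak{sl}_2$. A \emph{frame} is an unordered triple of mutually orthogonal non-isotropic lines in $\mathfrak{sl}_2$. The group $\PGL$ is transitive on frames. The stabilizer of the frame given by the $J_i$ is the octahedral group $\fS_4$, and the subgroup preserving each of the three lines is a Klein four-group $D$. The $J_i$ correspond, up to scalars, to the quadratic forms
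$$
q_1=xy,\qquad q_2=x^2-y^2,\qquad q_3=x^2+y^2\, .
$$

Let $\tilde\fS_4\subset\SL$ be the binary octahedral group. It has three irreducible representations in which $-1$ acts nontrivially, namely $V_1$, $V_1\otimes{\rm sgn}$ and $V_3$, and all three are self-dual. The fixed space of an element of order $3$ has dimension $0$, $0$ and $2$ in these. By counting the weights of $V_a$ that are divisible by $3$ we find for odd $a$
\begin{equation}\label{mult}
\dim\Hom_{\tilde\fS_4}(V_3,V_a)\ \begin{cases} =1 & \text{if $a=5,7$,}\\ \geq 2 & \text{if $a\geq 9$.}\end{cases}
\end{equation}
The sextic $t=q_1q_2q_3=x^5y-xy^5$ transforms under $\tilde\fS_4$ by the sign character. Its Hessian, a multiple of $h=x^8+14x^4y^4+y^8$, is invariant.

Let $\cC\cong V_4$ be the space of symmetric $3\times 3$ matrices of trace zero. We let $c=(c_{ij})\in\cC$ act on $V_a$ by the self-adjoint operator $\sum c_{ij}J_iJ_j$. This defines an equivariant map $\cC\to{\rm End}(V_a)$ that sends a highest weight vector to $E^2$. The matrices with zero diagonal form an irreducible $\fS_4$-module $\cC_0$ with basis
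$$
N_+=\tfrac14(EH+HE),\qquad N_-=\tfrac14(FH+HF),\qquad N_0=E^2-F^2\, .
$$
For $a=2k+1$ one has
\begin{equation}\label{Npm}
N_+m_i=i\,(k+1-i)\,m_{i-1},\qquad N_-m_i=(a-i)(k-i)\,m_{i+1}\, .
\end{equation}

\begin{lemma}\label{ranks}
Let $a\geq 2$.
\begin{enumerate}
\item A nonzero element of $\mathfrak{sl}_2\otimes\mathfrak{sl}_2$ acts on $V_{a,a}$ with rank at least $a^2$.
\item If $c,c'\in\cC$ are not both zero and $I\subseteq V_a$ is a subspace, then the kernel of $c\otimes 1+1\otimes c'$ meets $I\otimes I$ in a space of dimension at most $2\dim I$.
\end{enumerate}
\end{lemma}
\begin{proof}
(1) The $G$-module $\mathfrak{sl}_2\otimes\mathfrak{sl}_2$ is irreducible, so after applying an element of $G$ we may assume that the coefficient of $E\otimes E$ is nonzero. For $i,j\geq 1$ the image of $m_i\otimes m_j$ is then a nonzero multiple of $m_{i-1}\otimes m_{j-1}$ plus terms with a larger sum of indices. These $a^2$ images are independent.

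(2) By symmetry we may assume $c\neq 0$. Some conjugate of $c$ has a nonzero coefficient of $E^2$. As in (1) it follows that $c+\lambda$ has rank at least $a-1$ for every scalar $\lambda$, so the eigenspaces of $c$ have dimension at most $2$.

View a tensor $A$ in the intersection as a map $V_a^*\to V_a$ by contracting the first factor. Then $c'A=-Ac^*$, so the image of $A$ is a $c'$-stable subspace of $I$. Let $I'$ be the sum of all these images. The intersection lies in $V_a\otimes I'$. A complete $c'$-stable flag in $I'$ gives a filtration of $V_a\otimes I'$, and on each graded piece our operator has the form $c+\lambda$. Hence its kernel on $V_a\otimes I'$ has dimension at most $2\dim I'$.
\end{proof}

\section{Slices and vector bundles}
Let a linear algebraic group $K$ act on an irreducible variety $X$. We write $X/K$ for any variety with function field $\CC(X)^K$. The symbol $\sim$ denotes birational equivalence, which is understood to be equivariant when a group acts on both sides. The action on a factor $\AF^n$ is always trivial. We recall two standard tools, cf.\ \cite{Dol}.

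The first is the slice method. Suppose that an invariant open subset of $X$ maps equivariantly onto $K/K_0$, with irreducible fibre $X_0$ over the base point. Then $X\sim K\times^{K_0}X_0$ and $X/K\sim X_0/K_0$. We use it in three situations. For a subgroup $\Gamma\subset G$ normalized by $\sigma$ we put $\hat\Gamma=\Gamma\rtimes\la\sigma\ra$, so that $G/\Gamma=\hat G/\hat\Gamma$.

\begin{itemize}
\item[(S1)] The point $[x\otimes y-y\otimes x]$ has a dense orbit in $\PP V_{1,1}$. Its stabilizer in $G$ is the diagonal $\PGL$, and its stabilizer in $\hat G$ is $\PGL\times\la\sigma\ra$.
\item[(S2)] The eigenlines of a matrix in $\cC$ with distinct eigenvalues form a frame. This gives a $\hat G$-equivariant rational map
$$
V_{4,0}\oplus V_{0,4}=\cC\oplus\cC\dashrightarrow G/\Gamma_1,\qquad \Gamma_1=\fS_4\times\fS_4\, .
$$
Its fibre is open in the space of pairs of diagonal matrices in $\cC$.
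\item[(S3)] View $V_{2,2}$ as the space of $3\times 3$ matrices $A$, with $\sigma$ acting by transposition. If $A^tA$ has distinct nonzero eigenvalues, then its eigenlines form a frame, and $A$ carries this frame to a second one. The two frames and the bijection between them give a $\hat G$-equivariant rational map
$$
V_{2,2}\dashrightarrow G/\Gamma_2,\qquad \Gamma_2=(D\times D)\rtimes\fS_3\subset\Gamma_1\, ,
$$
where $\fS_3$ is embedded diagonally. Its fibre is open in the space of diagonal matrices.
\end{itemize}
The maps in (S2) and (S3) are invariant under scaling.

The second tool is the no-name lemma \cite{BK}, \cite[\S 4]{CGR}: if $K$ acts generically freely on an irreducible variety $B$, then every $K$-equivariant vector bundle on $B$ has a basis of invariant sections over some dense invariant open set. In particular, for a representation $W$ of $K$ of dimension $n$ we have
\begin{equation}\label{nn1}
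B\times W\sim B\times\AF^n,\qquad B\times\PP W\sim B\times\AF^{n-1}\, .
\end{equation}
Now write $K=\tilde K/Z$ with $Z$ finite. Let $W'$ and $W''$ be representations of $\tilde K$ on which $Z$ acts by the same scalars, and suppose that $K$ acts generically freely on $Y\times\PP W'$, where $Y$ may be a point. Projection to $\PP W'$ identifies an open subset of $\PP(W'\oplus W'')$ with the $K$-equivariant bundle $W''\otimes\mathcal O(1)$. Hence
\begin{equation}\label{nn2}
Y\times\PP(W'\oplus W'')\sim Y\times\PP W'\times\AF^{\dim W''}\, .
\end{equation}
We also need the following well-known variant.

\begin{lemma}\label{iso}
Let $K=\tilde K/Z$ act generically freely on $B$. If the fibres of two $\tilde K$-equivariant vector bundles $\mathcal E$ and $\mathcal F$ on $B$ are isomorphic as $Z$-modules, then $\mathcal E$ and $\mathcal F$ are equivariantly isomorphic over a dense open set.
\end{lemma}
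\begin{proof}
The bundle $\Hom_Z(\mathcal E,\mathcal F)$ is $K$-equivariant. By the no-name lemma it has an invariant rational section with any prescribed value at a general point. Take this value to be an isomorphism.
\end{proof}

Finally, $\PGL={\rm SO}_3$ acts generically freely on $V_2\oplus V_2$. The quotient is rational, with the three inner products as coordinates.

\section{Linear spaces on intersections of quadrics}
Let $\cQ$ be an $r$-dimensional space of quadratic forms on a vector space $V$. We write $Q(\,,\,)$ for the symmetric bilinear form of $Q\in\cQ$ and $X\subset\PP V$ for the common zero locus. For $v\in V$ we consider the linear map
$$
\mu_v:V\to\cQ^*,\qquad \mu_v(\ell)(Q)=Q(\ell,v)\, .
$$

\begin{lemma}\label{quadrics}
Let $L\subseteq V$ be a subspace.
\begin{enumerate}
\item If $L\cap\ker Q$ has codimension at least $r$ in $L$ for all nonzero $Q\in\cQ$, then $\mu_v(L)=\cQ^*$ for general $v$.
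\item If all nonzero $Q\in\cQ$ have rank at least $r$, then the evaluation map $V\to\cQ^*$ is dominant.
\item If all nonzero $Q\in\cQ$ have rank at least $2r+1$, then $X$ is irreducible.
\end{enumerate}
\end{lemma}
\begin{proof}
We have $\mu_v(L)\neq\cQ^*$ if and only if $Q(L,v)=0$ for some $[Q]\in\PP\cQ=\PP^{r-1}$. For fixed $Q$ these are at least $r$ independent conditions on $v$. This proves (1). Taking $L=V$ we get (2), because $2\mu_v$ is the differential of the evaluation map.

In case (3) the same count shows that $\mu_v$ is surjective outside a set of codimension at least $r+2$ in $V$. So the affine cone defined by $\cQ$ is a complete intersection that is regular in codimension one. It is therefore normal, and being connected it is irreducible.
\end{proof}

Suppose that a finite group $\tilde\Gamma$ acts linearly on $V$ and preserves $\cQ$ and a decomposition $V=V'\oplus V''$. Let $\Gamma$ be its image in ${\rm PGL}(V)$. We say that $v\in V$ \emph{lies over} $p\in\PP V'$ if its component in $V'$ spans $p$.

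\begin{theorem}\label{tool}
Assume that $X$ is irreducible and that $\Gamma$ acts faithfully on $\PP V'$. Let $p\mapsto L_p$ be an equivariant rational map from $\PP V'$ to a Grassmannian of subspaces of $V''$ such that
\begin{enumerate}
\item[(i)] every $Q\in\cQ$ vanishes on every $L_p$;
\item[(ii)] $\mu_v(L_p)=\cQ^*$ for some $p$ and some $v$ lying over $p$.
\end{enumerate}
Then $X\sim\PP V'\times\AF^{\dim V''-r}$, equivariantly for $\Gamma$.
\end{theorem}
\begin{proof}
The part of $\PP V$ over a dense invariant open set $B\subseteq\PP V'$ is the total space of $V''\otimes\mathcal O(1)$. There $X$ is the zero locus of an equivariant map to $\cQ^*\otimes\mathcal O(2)$. After shrinking $B$, the no-name lemma gives invariant bases of these two bundles, and we can choose the first so that it extends a basis of the subbundle $L\otimes\mathcal O(1)$. We thus get invariant fibre coordinates $(s,u)$, where $s$ denotes the coordinates along $L$.

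By (i) the $r$ equations of $X$ take the form
$$
A(p,u)\,s+b(p,u)=0\, ,
$$
where the entries of $A$ and $b$ are invariant functions and $A$ is the matrix of $2\mu_v$ on $L_p$. By (ii) some $r\times r$ minor of $A$ is not identically zero. Where this minor does not vanish we can solve for $r$ of the coordinates $s$. This identifies a nonempty open subset of $X$ equivariantly with an open subset of $B\times\AF^{\dim V''-r}$.
\end{proof}

If $L_p=L$ is constant, then (ii) only asks that $\mu_v(L)=\cQ^*$ for some $v\in V$, since this is an open condition on $v$.

\section{The moduli spaces}
We can now state the main result.

\begin{theorem}\label{main}
The quotients $\PP V_{a,b}/G$ and $\PP V_{a,a}/\hat G$ are rational for all $a,b\geq 0$.
\end{theorem}
\begin{proof}
We may assume $a\leq b$. If $a=b\leq 2$, the quotients are unirational of dimension at most $2$ by (S1) and (S3), hence rational. The case $a=0$ is the theorem of Katsylo and Bogomolov that $\PP V_b/\PGL$ is rational for all $b$.

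For $a=1<b$ the quotient by the first factor of $G$ is the Grassmannian of pencils in $V_b$. A general pencil generates a complete intersection ideal with socle degree $2b-2$. By apolarity these ideals correspond to the general binary forms of degree $2b-2$, up to scalars. So we are back in the case $a=0$.

The case where $ab$ is even and $a<b$ is the main theorem of \cite{Ma1}, and $\PP V_{3,3}/\hat G\sim\mathcal M_4$ is rational by \cite{SB1}. The remaining cases are Theorems \ref{offdiag}, \ref{three}, \ref{even} and \ref{odd} below.
\end{proof}

\begin{remark}
The field $\CC(V_{a,b})^{\SL\times\SL}$ is generated by homogeneous elements. It is therefore equal to $\CC(\PP V_{a,b})^G$ or to a simple transcendental extension of it. So it is rational as well.
\end{remark}

For $a=b\geq 4$ the proof goes as follows. A quadratic covariant with values in $V_{2,2}$ (for $a$ even) or in $\cC\oplus\cC$ (for $a$ odd) gives a slice $X$ defined by six quadrics. Theorem \ref{tool} splits off a large affine space from $X$. We then exchange this affine space for a representation whose invariants are easy to find.

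\section{The case $a<b$}

\begin{theorem}\label{offdiag}
If $a$ and $b$ are odd and $3\leq a<b$, then $\PP V_{a,b}/G$ is rational.
\end{theorem}
\begin{proof}
Put $k=a+1\geq 4$ and $l=b-a\geq 2$; both are even. Let $Y$ be the Grassmannian of $k$-dimensional subspaces of $V_b$. It has dimension $kl$.

We claim that $\PGL$ acts generically freely on $Y$. Since the group has dimension $3$, it suffices to show that the fixed locus of each $g\neq 1$ has codimension at least $4$. A unipotent $g$ acts on $V_b$ with one Jordan block and has a single fixed point on $Y$. If $g$ is semisimple, the eigenspaces of a lift to $\SL$ have dimension at most $(k+l)/2$, since consecutive weight vectors have different eigenvalues. A component of the fixed locus has dimension $kl\sum_\lambda \xi_\lambda\eta_\lambda$, where $k\xi_\lambda$ and $l\eta_\lambda$ are the multiplicities of the eigenvalue $\lambda$ on the subspace and on the quotient. We have $\sum\xi_\lambda=\sum\eta_\lambda=1$ and $\min(\xi_\lambda,\eta_\lambda)\leq 1/2$. If all $\xi_\lambda$ are at most $1/2$, then $\sum\xi_\lambda\eta_\lambda\leq 1/2$. If $\xi_\nu>1/2$, then $\eta_\nu\leq 1/2$ and
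$$
\sum\xi_\lambda\eta_\lambda\leq \xi_\nu\eta_\nu+(1-\xi_\nu)(1-\eta_\nu)=\tfrac12+2(\xi_\nu-\tfrac12)(\eta_\nu-\tfrac12)\leq\tfrac12\, .
$$
So the codimension is at least $kl/2\geq 4$, which proves the claim.

A general element of $V_{a,b}$ lies in $V_a\otimes S$ for a unique $S\in Y$. By Lemma \ref{iso} the tautological bundle on $Y$ is generically isomorphic to the constant bundle $V_1^{\oplus k/2}$. Hence
$$
\PP V_{a,b}\sim Y\times\PP\bigl(V_{a,1}^{\oplus k/2}\bigr)\, ,
$$
where $G$ acts on $Y$ through its second factor.

The action of $G$ on $Y\times\PP V_{a,1}$ is generically free. Indeed, an element that fixes a general point has the form $(g,1)$, where $g$ is a deck transformation of a general map $\PP^1\to\PP^1$ of degree $a$. The $2a-2\geq 4$ ramification points lie in distinct fibres, so $g$ fixes them all and $g=1$. Applying \eqref{nn2} twice we find
$$
\PP V_{a,b}\sim Y\times\PP V_{a,1}\times\AF^n\sim Y\times\PP(V_{a,1}\oplus V_{1,1})\times\AF^{n-4}
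$$
with $n=k(k-2)\geq 8$. Now (S1) and \eqref{nn1} give
$$
\PP V_{a,b}/G\sim\bigl(Y\times(V_a\otimes V_1)\bigr)/\PGL\times\AF^{n-4}\sim Y/\PGL\times\AF^{2k+n-4}\, .
$$

It thus suffices to show that $Y/\PGL\times\AF^6$ is rational. Put $B=V_2\oplus V_2$. By Lemma \ref{iso} the constant bundles $V_b$ and $V_1^{\oplus k/2}\oplus V_1^{\oplus l/2}$ on $B$ are generically isomorphic. Taking the standard chart of the Grassmannian we get
$$
Y\times\AF^6\sim Y\times B\sim\Hom\bigl(V_1^{\oplus k/2},V_1^{\oplus l/2}\bigr)\times B\sim\AF^{kl}\times B\, ,
$$
and $B/\PGL$ is rational.
\end{proof}

\section{The case $a=b=3$}
Here $\PP V_{3,3}/G$ is a double cover of $\mathcal M_4$. For lack of a reference we give a proof by the double bundle method.

\begin{theorem}\label{three}
The quotient $\PP V_{3,3}/G$ is rational.
\end{theorem}
\begin{proof}
Let $V_2$ act on the first factor of $V_{3,3}$ as $\mathfrak{sl}_2$ and on the second factor by second order derivatives. This gives an equivariant bilinear map $\beta:V_{2,2}\times V_{3,3}\to V_{3,1}$. In suitable bases of the second factors it reads
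$$
\beta(u,f)=(Af_0+Bf_1+Cf_2,\ Af_1+Bf_2+Cf_3)
$$
for $u=(A,B,C)\in\mathfrak{sl}_2^{\oplus 3}$ and $f=(f_0,\ldots,f_3)\in V_3^{\oplus 4}$. For $f=(m_0,m_1,m_2,m_3)$ the nine basis vectors of $V_{2,2}$ have the following images.
$$
\begin{array}{c|ccc}
 & E & H & F\\ \hline
A & (0,m_0) & (3m_0,m_1) & (3m_1,2m_2)\\
B & (m_0,2m_1) & (m_1,-m_2) & (2m_2,m_3)\\
C & (2m_1,3m_2) & (-m_2,-3m_3) & (m_3,0)
\end{array}
$$
So $\beta(\cdot,f)$ is surjective, and its kernel is spanned by $u=(F,-H,-E)$. The map $\beta(u,\cdot)$ is surjective too. Varying $f_0$ and $f_3$ gives all basis vectors except $(m_0,0)$ and $(0,m_3)$, and these two are then obtained from $f_1=m_0$ and from $f_2=m_3$.

Consider in the incidence variety $\{\beta=0\}\subset\PP V_{2,2}\times\PP V_{3,3}$ the open set where $\beta(\cdot,f)$ is surjective and the open set where $\beta(u,\cdot)$ is surjective. Both are irreducible, and we have just seen that they meet. Hence $\PP V_{3,3}\sim\PP\mathcal K$, where $\mathcal K$ is the bundle of rank $8$ with fibres $\ker\beta(u,\cdot)$ on an open subset of $\PP V_{2,2}$.

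We restrict $\mathcal K$ to the plane of diagonal matrices in (S3). The inverse image of $\Gamma_2$ in $\SL\times\SL$ acts on this plane with kernel $Z=\{(g,\pm g)\}$, where $g$ runs through the quaternion group above $D$. For $i$ and $j$ odd, the elements of $Z$ with $g\neq\pm 1$ have trace zero on $V_{i,j}$, and the others act by the same scalars as on $V_{1,1}$. So the fibres of $\mathcal K$ are isomorphic to $V_{1,1}^{\oplus 2}$ as $Z$-modules. Lemma \ref{iso} and (S3) now give
$$
\PP V_{3,3}\sim\PP V_{2,2}\times\PP(V_{1,1}\oplus V_{1,1})\, .
$$
By (S1) the quotient is that of $\PP(V_0\oplus V_2\oplus V_4)\times(V_0\oplus V_2)$ by $\PGL$. By \eqref{nn1} this variety is equivariantly birational to $(V_2\oplus V_2)\times\AF^6$, and the result follows.
\end{proof}

\section{The case $a=b$ even}

\begin{theorem}\label{even}
If $a\geq 4$ is even, then $\PP V_{a,a}/G$ and $\PP V_{a,a}/\hat G$ are rational.
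\end{theorem}
\begin{proof}
We use the covariant $V_{a,a}\to V_{2,2}$ with entries
$$
Q_{ij}(v)=\la(J_i\otimes J_j)v,v\ra\qquad(1\leq i,j\leq 3)\, .
$$
Let $\cQ$ be the span of the six $Q_{ij}$ with $i\neq j$. By Lemma \ref{ranks}(1) every nontrivial combination of the nine entries has rank at least $16$. So by Lemma \ref{quadrics} the covariant is dominant and the zero locus $X$ of $\cQ$ is irreducible. By (S3) our two quotients are birational to $X/\Gamma_2$ and $X/\hat\Gamma_2$.

Let $\chi_i$ be the character of $D$ on $J_i$ and let $\chi_0=1$. Then $\chi_i\chi_j=\chi_k$ for $\{i,j,k\}=\{1,2,3\}$. The corresponding eigenspaces give an orthogonal decomposition $V_a=W_0\oplus W_1\oplus W_2\oplus W_3$. An involution in $D$ has trace $\epsilon=(-1)^{a/2}$ on $V_a$, so
$$
\dim W_0=(a+1+3\epsilon)/4,\qquad \dim W_i=(a+1-\epsilon)/4\quad(i=1,2,3)\, .
$$
The kernel of $J_i$ is spanned by $q_i^{a/2}$, which lies in $W_0$ or in $W_i$. Hence $J_i$ maps $W_j$ isomorphically onto $W_k$. We put
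$$
L=\bigoplus_{i=0}^3W_i\otimes W_i\, .
$$
This is the fixed space of the diagonal subgroup $D\subset\Gamma_2$, and it is stable under $\hat\Gamma_2$. For $i\neq j$ the form $Q_{ij}$ transforms under this subgroup by $\chi_k\neq 1$, so it vanishes on $L$.

Let $v_{ij}$ be the orthogonal projection of $(J_i\otimes J_j)v$ to $L$. We have $\mu_v(L)=\cQ^*$ if and only if the six vectors $v_{ij}$ with $i\neq j$ are independent. To find such a $v$ we choose general vectors $u_i\in W_i$.

For $a\geq 6$ we take $v=u_0\otimes(u_1+u_2+u_3)$. Then
$$
v_{ij}=J_iu_0\otimes J_ju_k\in W_i\otimes W_i\, .
$$
Here $J_iu_0\neq 0$, for otherwise all three $J_i$ would by symmetry annihilate $W_0\neq 0$. Moreover, $J_ju_k$ and $J_ku_j$ are two general vectors of $W_i$, and $\dim W_i\geq 2$. So the $v_{ij}$ are independent.

For $a=4$ we take $v=u_1\otimes u_2+u_2\otimes u_3+u_3\otimes u_1$ and put $\alpha_i=J_iu_i$. For a cyclic permutation $(i,j,k)$ of $(1,2,3)$ we find
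$$
v_{ij}=\alpha_i\otimes\alpha_j\in W_0\otimes W_0,\qquad 0\neq v_{ji}=J_ju_i\otimes J_iu_j\in W_k\otimes W_k\, .
$$
The vector $\alpha_i$ spans the line orthogonal to $q_i^2$ in the plane $W_0$, so no two of the $\alpha_i$ are proportional. It follows that $\alpha_1\otimes\alpha_2$, $\alpha_2\otimes\alpha_3$ and $\alpha_3\otimes\alpha_1$ are independent, and hence so are all six vectors.

Choose an irreducible $\fS_4$-submodule of $W_1\oplus W_2\oplus W_3$. It is a sum of three lines $U_i\subseteq W_i$. Let $V'$ be the sum of the six lines $U_i\otimes U_j$ with $i\neq j$. The group $\hat\Gamma_2/(D\times D)=\fS_3\times\la\sigma\ra$ permutes these lines faithfully, and the ratios of their characters generate the character group of $D\times D$. So $\hat\Gamma_2$ acts faithfully on $\PP V'$. Let $V''\supseteq L$ be an invariant complement of $V'$. Theorem \ref{tool} gives
$$
X\sim\PP V'\times\AF^n,\qquad n=(a+1)^2-12\geq 13\, .
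$$

Let $\fS_4$ act on $\CC^3$ by permutations and even numbers of sign changes. Then $P=\CC^3\oplus\CC^3$ is a faithful representation of $\hat\Gamma_2$. Since $a$ is even, $V'$ is a linear representation of $\hat\Gamma_2$ as well, and \eqref{nn1} gives
$$
X\sim\PP V'\times P\times\AF^{n-6}\sim P\times\AF^{n-1}\, .
$$
If $x_i,x_i'$ are the coordinates on $P$, then the field of invariants of $D\times D$ is generated by the $y_i=x_jx_k/x_i$ and $y_i'=x_j'x_k'/x_i'$. The group $\fS_3$ permutes the indices and $\sigma$ interchanges $y_i$ and $y_i'$. In this linear representation of $\fS_3\times\la\sigma\ra$ the elements $y_i+y_i'$ and $\sum_i(y_i-y_i')$ span a faithful subrepresentation on which both $\fS_3$ and $\fS_3\times\la\sigma\ra$ act as reflection groups. By \eqref{nn1} the quotients $P/\Gamma_2$ and $P/\hat\Gamma_2$ are rational.
\end{proof}

\section{The case $a=b$ odd}

\begin{theorem}\label{odd}
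If $a\geq 5$ is odd, then $\PP V_{a,a}/G$ and $\PP V_{a,a}/\hat G$ are rational.
\end{theorem}
\begin{proof}
We use the covariant $V_{a,a}\to\cC^*\oplus\cC^*\cong\cC\oplus\cC$ given by the forms
$$
Q_{c,c'}(v)=\la(c\otimes 1+1\otimes c')v,v\ra\qquad(c,c'\in\cC)\, .
$$
Their bilinear forms are
\begin{equation}\label{polar}
Q_{c,c'}(u\otimes u',w\otimes w')=\la cu,w\ra\la u',w'\ra+\la u,w\ra\la c'u',w'\ra\, .
\end{equation}
Let $\cQ$ be the $6$-dimensional space of those with $c,c'\in\cC_0$. By Lemma \ref{ranks}(2) with $I=V_a$ the rank of $Q_{c,c'}$ is at least $a^2-1\geq 24$ for $(c,c')\neq(0,0)$. So by Lemma \ref{quadrics} the covariant is dominant and the zero locus $X$ of $\cQ$ is irreducible. By (S2) our two quotients are birational to $X/\Gamma_1$ and $X/\hat\Gamma_1$.

By Lemma \ref{spaces} below we can apply Theorem \ref{tool} with $\dim V''\geq 20$. Together with two applications of \eqref{nn2} this gives
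$$
X\sim\PP V'\times\AF^{\dim V''-6}\sim\PP(V'\oplus V_{1,1})\times\AF^{\dim V''-10}\sim\PP V_{1,1}\times\AF^n
$$
with $n=(a+1)^2-10\geq 26$.

Let $\varepsilon$ be the nontrivial character of $\hat G/G$ and consider the $\hat G$-variety
$$
Y=\PP V_{1,1}\times W,\qquad W=V_{4,0}\oplus V_{0,4}\oplus(V_{2,0}\oplus V_{0,2})^{\oplus 2}\oplus\varepsilon\, .
$$
We compute its quotients in two ways. By (S2) and \eqref{nn1} we have
$$
Y/G\sim\PP V_{1,1}/\Gamma_1\times\AF^{17},\qquad Y/\hat G\sim\PP V_{1,1}/\hat\Gamma_1\times\AF^{17}\, .
$$
By (S1) they are also the quotients of $W$ by $\PGL$ and by $\PGL\times\la\sigma\ra$. For these groups $W$ has a direct summand $V_2\oplus V_2\oplus\varepsilon$, with $\sigma$ acting trivially on the two copies of $V_2$. Both groups act generically freely on this summand with a rational quotient. So $Y/G$ and $Y/\hat G$ are rational by \eqref{nn1}. As $n\geq 17$, the theorem follows.
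\end{proof}

\section{The linear spaces for odd $a$}
We keep the notation of the preceding proof. It remains to construct the linear spaces.

\begin{lemma}\label{spaces}
For every odd $a\geq 5$ there are a decomposition $V_{a,a}=V'\oplus V''$ with $\dim V'\leq 16$ and subspaces $L_p\subseteq V''$ that satisfy the hypotheses of Theorem \ref{tool} for the group $\hat\Gamma_1$.
\end{lemma}
\begin{proof}
All submodules of $V_a$ are taken with respect to $\tilde\fS_4$. Note that $\fS_4$ acts faithfully on the projective space of every nonzero submodule. This implies that $\hat\Gamma_1$ acts faithfully on each of the spaces $\PP V'$ below. Note also that for a $2$-dimensional submodule $R$ we have
\begin{equation}\label{RR}
\la cR,R\ra=0\qquad\text{for all $c\in\cC_0$,}
\end{equation}
because $c\mapsto\la c\,\cdot,\cdot\ra$ is an equivariant map from the irreducible module $\cC_0$ to the line $\wedge^2R^*$.

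\medskip\noindent
\emph{The case $a\geq 9$.} The invariant bilinear form on the module $V_3$ is unique up to a scalar. So pulling back the form of $V_a$ defines a quadratic form on $\Hom_{\tilde\fS_4}(V_3,V_a)$, which has a nontrivial zero by \eqref{mult}. We thus find an isotropic submodule $I\cong V_3$ of $V_a$. Let $T\neq I$ be another submodule isomorphic to $V_3$. We take
$$
V'=T\otimes T,\qquad L=I\otimes I\, ,
$$
and for $V''$ an invariant complement of $V'$ containing $L$. Condition (i) follows from \eqref{polar}. By Lemma \ref{ranks}(2) the space $L\cap\ker Q$ has codimension at least $16-8=8$ in $L$ for $Q\neq 0$. So (ii) follows from Lemma \ref{quadrics}(1).

\medskip\noindent
\emph{The case $a=7$.} The multiples of $t$ and the partial derivatives of $h$ span the submodules
$$
R=\la m_1-m_5,\ m_2-m_6\ra,\qquad S=\la m_0+7m_4,\ 7m_3+m_7\ra\, .
$$
They are isomorphic to $V_1\otimes{\rm sgn}$ and to $V_1$. So we have an orthogonal decomposition $V_7=R\oplus S\oplus T$ with $T\cong V_3$. We take
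$$
V'=R\otimes R,\qquad L=R\otimes S\ \oplus\ S\otimes R\, ,
$$
and for $V''$ the orthogonal complement of $V'$. Condition (i) follows from \eqref{polar} and \eqref{RR}.

Choose $z_1,z_2\in T$ such that $\la\cdot,z_1\ra$ and $\la\cdot,z_2\ra$ are the linear forms
$$
\sum\lambda_im_i\mapsto 7\lambda_0-\lambda_4\qquad\text{and}\qquad\sum\lambda_im_i\mapsto\lambda_3-7\lambda_7\, .
$$
This is possible since both forms vanish on $R\oplus S$. Using \eqref{Npm} we compute
\begin{align*}
N_+(m_1-m_5)&=3m_0+5m_4, & N_-(m_1-m_5)&=12m_2+4m_6,\\
N_0(m_1-m_5)&=-50m_3+2m_7, & N_-(m_2-m_6)&=5m_3+3m_7\, .
\end{align*}
Suppose that $c\in\cC_0$ satisfies $\la cR,z_1\ra=\la cR,z_2\ra=0$. Evaluating at $m_1-m_5$ shows that $c$ is a multiple of $N_-$, and evaluating at $m_2-m_6$ then gives $c=0$.

Let $s_1,s_2$ be a basis of $S$ and put $v=\sum_j(z_j\otimes s_j+s_j\otimes z_j)$. For $u\in R$ and $s\in S$ formula \eqref{polar} gives
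$$
Q_{c,c'}(u\otimes s,v)=\la cu,z_1\ra\la s,s_1\ra+\la cu,z_2\ra\la s,s_2\ra\, .
$$
So $Q_{c,c'}(L,v)=0$ implies $c=0$, and by symmetry also $c'=0$. This proves (ii).

\medskip\noindent
\emph{The case $a=5$.} The partial derivatives $t_x=5m_1-m_5$ and $t_y=m_0-5m_4$ span a submodule $R$. Its orthogonal complement is
$$
T=\la m_0+m_4,\ m_1+m_5,\ m_2,\ m_3\ra\cong V_3\, .
$$
We take
$$
V'=R\otimes T\ \oplus\ T\otimes R,\qquad V''=R\otimes R\ \oplus\ T\otimes T\, .
$$
Let $\Lambda$ be the irreducible variety of isotropic planes in $T$. For $I,I'\in\Lambda$ all forms in $\cQ$ vanish on
$$
L(I,I')=R\otimes R\ \oplus\ I\otimes I'\, ,
$$
again by \eqref{polar} and \eqref{RR}. We first show that the open condition
\begin{equation}\label{onto}
\mu_v\bigl(L(I,I')\bigr)=\cQ^*
\end{equation}
holds for some triple $(v,I,I')$, and then let $I$ and $I'$ vary with $p$.

Let $\cC_1\subset\cC_0$ be spanned by $N_+$ and $N_-$. By \eqref{Npm} we have
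\begin{align*}
N_+t_x&=10(m_0+m_4), & N_+t_y&=20m_3,\\
N_-t_x&=20m_2, & N_-t_y&=10(m_1+m_5)\, ,
\end{align*}
so $\cC_1\otimes R\to T$ is an isomorphism. Hence $(c,c')\otimes\ell\mapsto(c\otimes 1+1\otimes c')\ell$ is an isomorphism from $(\cC_1\oplus\cC_1)\otimes(R\otimes R)$ onto $V'$. We can therefore choose $v'\in V'$ such that $Q_{c,c'}(\ell,v')$ is a perfect pairing between the $4$-dimensional spaces $\cC_1\oplus\cC_1$ and $R\otimes R$.

Let $I=I'$ be the isotropic plane spanned by $e=m_2$ and $f=m_1+m_5$. Since $N_+e=2m_1$, $N_-e=0$ and $N_0e=2m_0-6m_4$, we have
\begin{equation}\label{ef}
\la N_+e,f\ra=\la N_-e,f\ra=0,\qquad\la N_0e,f\ra=4/5\, .
\end{equation}
Choose $e^*,f^*\in T$ with $\la e,e^*\ra=\la f,f^*\ra=1$ and $\la e,f^*\ra=\la f,e^*\ra=0$, and put $w=f\otimes e^*+f^*\otimes e$. Then \eqref{polar} gives $Q_{c,c'}(R\otimes R,w)=0$ and
$$
Q_{c,c'}(e\otimes e,w)=\la ce,f\ra,\qquad Q_{c,c'}(f\otimes f,w)=-\la c'e,f\ra\, .
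$$
For $v=v'+\lambda w$ consider the determinant of $\mu_v$ on the $6$-dimensional space spanned by $R\otimes R$, $e\otimes e$ and $f\otimes f$. It is a polynomial in $\lambda$. By \eqref{ef} its coefficient of $\lambda^2$ is $\pm(4/5)^2$ times the determinant of the perfect pairing above. So \eqref{onto} holds for general $\lambda$.

It follows that for general $p\in\PP V'$ there is a dense open set $\Omega_p\subseteq\Lambda\times\Lambda$ of pairs $(I,I')$ that satisfy \eqref{onto} for some $v$ lying over $p$. We need a $\hat\Gamma_1$-equivariant rational map $\PP V'\dashrightarrow\Lambda\times\Lambda$ whose value at one such $p$ lies in $\Omega_p$.

The space $M=\Hom(V_1,T)$ is a representation of $\fS_4$ with the nondegenerate invariant quadratic form $q(\phi)=\la\phi(x),\phi(y)\ra$. Taking the image of $\phi$ gives a dominant equivariant rational map from the cone $q=0$ to $\Lambda$. An identification $T\cong V_3$ gives $M\cong V_2\oplus\cC$, and on $\cC$ the form $q$ is a multiple of ${\rm tr}(c^2)$.

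Let $\Gamma_1$ act on $V_2$ and $M$ through its first factor. By the no-name lemma there are three $\Gamma_1$-equivariant rational maps $\PP V'\dashrightarrow V_2$ with general values at a general point. The Gram--Schmidt process, without normalization, turns them into three mutually orthogonal non-isotropic lines. Let $\pi_1,\pi_2,\pi_3$ be the orthogonal projections onto these lines and let $\omega$ be a primitive cube root of unity. Then
$$
\phi_0=\pi_1+\omega\,\pi_2+\omega^2\pi_3
$$
is a $\Gamma_1$-equivariant rational map $\PP V'\dashrightarrow\cC\subset M$ with $\phi_0\neq 0$ and $q(\phi_0)=0$. With $\phi_0'=\phi_0\circ\sigma$ the pair $(\phi_0,\phi_0')$ is a $\hat\Gamma_1$-equivariant rational map to $M\oplus M$.

If $(\psi,\psi')$ is any $\hat\Gamma_1$-equivariant rational map to $M\oplus M$, then so is the pair
$$
\phi=q(\psi)\,\phi_0-2\,q(\phi_0,\psi)\,\psi,\qquad\phi'=q(\psi')\,\phi_0'-2\,q(\phi_0',\psi')\,\psi'\, ,
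$$
and $q(\phi)=q(\phi')=0$. By the no-name lemma we may prescribe $\psi(p)$ and $\psi'(p)$ at a general point $p$. We choose for them two general points of the cone $q=0$. Then $\phi(p)$ and $\phi'(p)$ are nonzero multiples of $\psi(p)$ and $\psi'(p)$, so their images form a pair in $\Omega_p$. The family $L({\rm im}\,\phi,{\rm im}\,\phi')$ therefore satisfies (i) and (ii).
\end{proof}

\end{document}
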